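\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\DD{\mathbb{D}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\CT{\operatorname{CT}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\newcommand{\step}[1]{\begin{center}#1\end{center}}

\title[Differential transcendence for planar Eulerian orientations]{Differential transcendence of the generating function of planar Eulerian orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the nature of the trivariate series $Q(t,\omega,v)$ that counts Eulerian orientations of quartic planar maps by vertices, alternating vertices and clockwise faces. This series is known to be differentially algebraic when $\omega=0$, $\omega=1$ or $v=1$. We prove that in general it satisfies no algebraic differential equation in $t$. More precisely, for $\omega\neq\pm2$, the series that counts orientations with a marked clockwise face is differentially algebraic if and only if $\omega=2\cos(\pi r)$ with $r$ rational.
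\end{abstract}

\maketitle

\section{Introduction}

\textbf{Framework.}
A planar map is a connected multigraph drawn on the oriented sphere, considered up to homeomorphism. Our maps are rooted at a corner. An \emph{Eulerian partial orientation} gives a direction to some of the edges, so that each vertex has as many incoming as outgoing half-edges. Let $Q(t,\omega,v)$ count maps with at least one edge, equipped with such an orientation, with a weight $t$ per edge, $\omega$ per undirected edge and $v$ per vertex:
\begin{equation}\label{eq:Q}
Q=(\omega v^2+\omega v+2v)\,t+\big(2\omega^2v^3+(5\omega^2+8\omega+2)v^2+2(\omega+2)^2v\big)\,t^2+\cdots .
\end{equation}
By a bijection of Ambj\o rn and Budd, $Q$ also counts Eulerian orientations of quartic maps, that is, configurations of the six-vertex model on random lattices; see \cite{AB,BE25}. There $t$ marks the vertices, $\omega$ the vertices at which incoming and outgoing edges alternate, and $v$ the faces whose boundary is oriented clockwise. We shall use the two series
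\[
Q_1(t):=Q(t,\omega,1),\qquad R(t):=\partial_vQ(t,\omega,1)=(3\omega+2)t+(18\omega^2+24\omega+12)t^2+\cdots.
\]
The first is the usual six-vertex series. The second counts configurations with a marked clockwise face.
\medskip

\textbf{Statement of the main result.}
A series in $t$ is \emph{differentially algebraic} if it solves a nontrivial algebraic differential equation in $t$, and \emph{differentially transcendental} otherwise. If the series has parameters, the coefficients of the equation may depend rationally on them.

\begin{theorem}\label{thm1}
The series $Q(t,\omega,v)$ is differentially transcendental in $t$. This remains true when $\omega$ is any complex number outside $2\cos(\pi\Q)$, and $v$ is either an indeterminate or a complex number transcendental over $\Q(\omega)$.
\end{theorem}

The obstruction appears at the first order in $v-1$, where it can be described exactly.

\begin{theorem}\label{thm2}
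Let $\omega\in\C\setminus\{2,-2\}$. The following facts are equivalent:
\begin{itemize}
\item the series $R(t)$ is differentially algebraic;
\item $\omega=2\cos(\pi r)$ for some rational number $r$.
\end{itemize}
\end{theorem}

For instance, at $\omega=3$ the integer series $R=11t+246t^2+\cdots$ is differentially transcendental, although $Q_1$ is differentially algebraic. We do not treat $\omega=\pm2$. Nor do we decide the nature of the full series $Q$ at the values $\omega\in2\cos(\pi\Q)$ other than $0$ and $1$.
\medskip

\textbf{State of the art.}
The classical solved models of decorated planar maps have differentially algebraic generating functions. This holds for properly coloured triangulations \cite{Tutte}, for the Potts model on triangulations and on general maps \cite{BBM}, and for spanning forests of regular maps \cite{BC}. The six-vertex series $Q_1$ was studied with matrix integrals by Kostov \cite{Kostov} and Zinn-Justin \cite{ZJ}. Elvey Price and Zinn-Justin \cite{EZ} expressed it with theta functions and proved that it is differentially algebraic. Its values at $\omega=0$ and $\omega=1$ were found by Bousquet-M\'elou and Elvey Price \cite{BE20}, who thereby solved the enumeration problem of \cite{BBDP}.

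The closest work to ours is \cite{BE25}. There, Bousquet-M\'elou and Elvey Price characterize $Q(t,\omega,v)$ by a functional equation, which they solve when $\omega=0$, when $\omega=1$ and when $v=1$. All three solutions are differentially algebraic. The general case was left open, and to our knowledge the nature of $Q$ has remained unknown. Their functional equation is our only combinatorial input.

Our method comes from walks in the quarter plane. Dreyfus \cite{Dreyfus}, building on \cite{BBMR}, showed that an elliptic function is differentially algebraic in the parameter of the curve as soon as its poles, its principal parts and one of its values are; see also \cite{DER}. We use this idea twice. We first reduce $R$ to the mean value $L$ of $\log x$ on a circle, where the function $x$ uniformizes the case $v=1$. When $\omega\in2\cos(\pi\Q)$, the function $x$ is elliptic, and $L$ is recovered from its zeros, its poles and one value. For the other $\omega$, the function $x$ is no longer elliptic, but each of its zeros and poles is still differentially algebraic. We may therefore add or remove finitely many residues, and so move the contour of integration freely.

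The main difficulty is that we have no difference equation in $t$, so that the Galoisian criteria of \cite{DHRS} do not apply. Instead, we choose contours that are pinched by arbitrarily many pairs of zeros, and we show that no single differential equation can accommodate all the resulting square roots. The first-order computation is in the spirit of the Poincar\'e--Melnikov method, and the local analysis of a pinch is classical. The following diagram summarizes the proof, where ``d.a.'' stands for differentially algebraic.
\[
Q\text{ d.a.}\ \overset{\text{Sec.~\ref{sec44}}}{\Longrightarrow}\ R\text{ d.a.}\ \overset{\text{Prop.~\ref{prop:K}}}{\Longleftrightarrow}\ L\text{ d.a.}\ \overset{\text{Sec.~\ref{sec41}--\ref{sec43}}}{\Longleftrightarrow}\ \omega\in2\cos(\pi\Q).
\]

\textbf{Structure of the paper.}
In Section~\ref{sec2} we recall the functional equation, uniformize its solution at $v=1$, and express $R$ in terms of $L$. Section~\ref{sec3} contains the technical results on differential algebraicity. The two theorems are proved in Section~\ref{sec4}, where we distinguish cases according to the order of the multiplier of $x$.

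\section{Curve of the model}\label{sec2}

\subsection{Functional equation}
We write $[x^k]$ for the coefficient of $x^k$ in a power series in $x$ and $t/x$. If $M(x)=\frac tx(v+\cdots)$ is such a series, then $t/M=x(v^{-1}+\cdots)$, so $M(M(x))$ is well defined.

\begin{proposition}[\cite{BE25}]\label{prop:BE}
There is a series $M(x)\in\frac tx\,\Q[\omega,v][[x,t/x]]$ such that:
\begin{enumerate}
\item[(a)] $[x^{-1}]M=tv$;
\item[(b)] $F:=\big(xM-t(v-1)\big)(1-\omega x-M)$ contains no negative power of $x$;
\item[(c)] $M(M(x))=x$;
\end{enumerate}
and $T:=[x^{-2}]M$ is equal to $t^2(Q+v)$.
\end{proposition}

These conditions determine $M$, also after $v$ is specialized to a nonzero number. Indeed, write $M=\frac tx\sum m_{i,j}x^i(t/x)^j$. Condition (a) gives the $m_{i,i}$. For $j>i$, condition (b) gives $m_{i,j}$ in terms of coefficients of smaller total degree. For $j<i$, condition (c) gives $m_{i,j}$ in terms of $m_{j,i}$ and coefficients of smaller total degree. The first steps of this recursion yield \eqref{eq:Q}.

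Until Section~\ref{sec44}, we fix $\omega\in\C\setminus\{2,-2\}$.

\subsection{Uniformization of the case $v=1$}
The solution below is a Lambert series form of the one in \cite{Kostov,EZ,BE25}. We verify it because we shall need the details. For small $q$, put $d_k=1+\omega q^k+q^{2k}$ and
\[
S=\sum_{k\geq1}\frac{q^k}{d_k},\qquad B=\frac1{1+2(2+\omega)S},\qquad t=B^2q\,\frac{dS}{dq}=q+O(q^2).
\]
For $|q|<|\zeta|<|q|^{-1}$, define
\begin{equation}\label{eq:x}
x(\zeta)=B\sum_{k\geq1}\frac{q^k(2-\zeta^k-\zeta^{-k})}{d_k}=:\sum_{k\in\Z}x_k\zeta^k .
\end{equation}
Let $y(\zeta)=x(q\zeta)$. Summing a geometric series gives
\begin{equation}\label{eq:y}
y=\frac B{1-\zeta}+B\sum_{k\geq1}\frac{(\omega q^k+q^{2k})\zeta^{-k}+2q^k-q^{2k}\zeta^k}{d_k}.
\end{equation}
Write $\bar f(\zeta)=f(1/\zeta)$. From \eqref{eq:y} and the definition of $B$ we get $y+\bar y=1-\omega x$, that is,
\begin{equation}\label{eq:rec}
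x(q\zeta)+\omega x(\zeta)+x(\zeta/q)=1.
\end{equation}
This continues $x$ meromorphically to $\C^*$. Its only singularities in $|q|\leq|\zeta|\leq|q|^{-1}$ are simple poles at $q^{\pm1}$.

We also regard $x$ and $y$ as elements of $\C[[a,b]]$, where $a=q\zeta$ and $b=1/\zeta$. Let $D=\zeta\partial_\zeta=a\partial_a-b\partial_b$, and let $\CT$ denote the constant term in $\zeta$. Let $\cR=\C[[q,q\zeta,q/\zeta]]$ be the subring of series in the monomials $q^n\zeta^k$ with $|k|\leq n$, and put $\cR^{\pm}=\{f\in\cR:\bar f=\pm f\}$. Then
\[
\cR^+=\C[[q,q(\zeta+1/\zeta)]]=\C[[t,x]],\qquad \cR^-=q(\zeta-1/\zeta)\cR^+ .
\]
By \eqref{eq:x} and \eqref{eq:y},
\begin{equation}\label{eq:uY}
x=q(1-\zeta)(1-1/\zeta)\,u,\qquad y=\frac Y{1-\zeta},
\end{equation}
where $u\in\cR^+$ and $Y\in\cR$ are both $1+O(q)$.

\begin{lemma}\label{lem:v1}
For $v=1$ we have $M(x(\zeta))=y(\zeta)$. Moreover, $Dx/\big(x(\bar y-y)\big)\in\cR^+$.
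\end{lemma}

\begin{proof}
We have $x=-B\sum_k a^k(1-b^k)^2/d_k$, and $y$ is obtained from $x$ by exchanging $a$ and $b$. Thus $x/a$, $y/b$ and $t/(ab)$ are units. It follows that $\C[[a,b]]=\C[[x,t/x]]$, and that $y=\widetilde M(x)$ for some $\widetilde M\in\frac tx\C[[x,t/x]]$. We check that $\widetilde M$ satisfies (a), (b) and (c).

The exchange of $a$ and $b$ fixes $t$, which gives (c). Since $\CT(x^kDx)$ is $1$ for $k=-1$ and $0$ otherwise, we have
\begin{equation}\label{eq:res}
[x^{-1}]f=\CT(f\,Dx)
\end{equation}
for every series $f$. In particular $[x^{-1}]\widetilde M=B^2\sum_k kq^k(1-q^{2k})/d_k^2=t$, which is (a). Finally, $xy\bar y=quY\bar Y\in\cR^+$ by \eqref{eq:uY}, which is (b). Hence $\widetilde M=M$.

The series $Dx$ and $x(\bar y-y)$ both lie in $\cR^-$, and both are $-q(\zeta-1/\zeta)+O(q^2)$. So their quotient lies in $\cR^+$.
\end{proof}

\subsection{First variation}
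Write $\log u=\sum_{k\in\Z}\ell_k\zeta^k$, so that $\ell_{-k}=\ell_k$. On the unit circle, $\log x=\log q+\log u+\log|1-\zeta|^2$. For $f$ holomorphic near this circle, let $\langle f\rangle$ be the mean value of $f\log x$ on it. We set
\[
L:=\langle1\rangle=\log q+\ell_0 .
\]
If $f=\sum f_k\zeta^k$ satisfies $\bar f=f$, then
\begin{equation}\label{eq:sym}
\langle f\rangle=f_0L+2\sum_{k\geq1}f_k\Big(\ell_k-\frac1k\Big).
\end{equation}
If $\bar f=-f$, then $f(1)=0$, and an integration by parts gives
\begin{equation}\label{eq:ipp}
\langle Df\rangle=-\CT(f\,Dx/x).
\end{equation}

\begin{proposition}\label{prop:R}
With primes denoting derivatives in $t$, we have
\[
\big(t^2(Q_1+1)\big)'=2BS,\qquad (tR)'=(t^2Q_1)''+2-2tL'.
\]
\end{proposition}

\begin{proof}
We first linearize Proposition~\ref{prop:BE}. Let $\partial$ be either $\partial_t$ or $t^{-1}\partial_v$, taken at fixed $x$ and followed by $v=1$. Then $\partial(tv)=1$ and $\partial(t(v-1))=\varepsilon$, where $\varepsilon=0$ in the first case and $\varepsilon=1$ in the second. Put $h=\partial M\cdot Dx\in\C[[a,b]]$.

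By (a) and \eqref{eq:res}, $\CT h=1$. Differentiating (c) gives $(\partial M)(y)\,Dy=-(\partial M)(x)\,Dx$. The exchange of $a$ and $b$ turns $D$ into $-D$, so it leaves $h$ invariant. Hence
\[
h=1+\sum_{k\geq1}h_k(\zeta^{-k}+q^k\zeta^k),\qquad h_k\in\C[[q]].
\]
By (b), and because $t$ divides $F$, the series $\partial F=x(\bar y-y)\partial M-\varepsilon\bar y$ lies in $\cR^+$. Since $2\bar y=(1-\omega x)+(\bar y-y)$, Lemma~\ref{lem:v1} yields
\[
h-\frac\varepsilon2\,\frac{Dx}x=\frac{Dx}{x(\bar y-y)}\Big(\partial F+\frac\varepsilon2(1-\omega x)\Big)\in\cR^+ .
\]
Now $Dx/x=1+2\sum_{k\geq1}\zeta^{-k}+\sum_{k\geq1}k\ell_k(\zeta^k-\zeta^{-k})$. Equating the coefficients of $\zeta^k$ and $\zeta^{-k}$ in the left-hand side, we find $(1-q^k)h_k=\varepsilon(1-k\ell_k)$. In particular,
\begin{equation}\label{eq:dt}
\partial_tM\cdot Dx=1 .
\end{equation}
By \eqref{eq:res}, $\partial T=\CT(xh)$. Therefore, at $v=1$, we have $\partial_tT=x_0=2BS$, which is the first formula, and
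\[
\Psi:=t^{-1}\partial_vT-\partial_tT=\sum_{k\geq1}x_k(1-k\ell_k)\,\frac{1+q^k}{1-q^k}.
\]
Since $T=t^2(Q+v)$, the second formula is equivalent to $\Psi'=1-2tL'$.

Let $w=(y-\bar y)/2=y-(1-\omega x)/2$, so that $\bar w=-w$ and $\CT(wDx)=t$. The function $g=wDx-xDw-2t$ is holomorphic near the unit circle, and $\bar g=g$. Furthermore,
\[
g+\tfrac12Dx=yDx-xDy-2t
\]
has no constant term and is invariant under the exchange of $a$ and $b$. Thus $g_0=0$ and $g_k+kx_k/2=q^k(g_k-kx_k/2)$. With \eqref{eq:sym}, this gives $\Psi=\langle g\rangle$. Writing $g=2wDx-D(xw)-2t$ and using \eqref{eq:ipp}, we obtain
\[
\Psi=2\langle wDx\rangle+t-2tL .
\]
Let a dot denote the derivative in $t$ at fixed $\zeta$. Equation \eqref{eq:dt} reads $\dot wDx-\dot xDw=1$, so the dot derivative of $wDx$ is $1+D(w\dot x)$. By \eqref{eq:ipp} again,
\[
\langle wDx\rangle'=\CT\big(wDx\cdot\dot x/x\big)+L+\langle D(w\dot x)\rangle=L .
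\]
Hence $\Psi'=2L+1-2L-2tL'=1-2tL'$.
\end{proof}

As a check, one computes $L=\log t+(3\omega+4)t+\frac12(27\omega^2+60\omega+42)t^2+\cdots$, in agreement with \eqref{eq:Q}.

\subsection{Meromorphic continuation}
Write $\omega=-2\cos(2\pi\alpha)$, where $2\alpha\notin\Z$. We call $e^{2\pi i\alpha}$ the \emph{multiplier}. It has finite order exactly when $\omega\in2\cos(\pi\Q)$. For $z\in\C$ and $\tau$ in the upper half-plane $\HH$, set
\begin{gather*}
\zeta=e^{2\pi iz/\tau},\qquad q=e^{-2\pi i/\tau},\\
Z=e^{2\pi iz},\qquad p=e^{2\pi i\tau},\qquad U=e^{2\pi i\alpha z},\qquad X=e^{2\pi i\alpha\tau}.
\end{gather*}
From now on we write $x=x(z;\tau)$. Let $\theta$ be the odd Jacobi theta function of the lattice $\Z+\tau\Z$. By Kronecker's identity \cite[Chapter VIII]{Weil},
\begin{equation}\label{eq:kron}
\varphi(z):=-\frac{\theta'(0)}{2\pi i}\,\frac{U\,\theta(z+\alpha\tau)}{\theta(z)\,\theta(\alpha\tau)}=\sum_{n\in\Z}\frac{UZ^n}{1-Xp^n}\qquad(0<\im z<\im\tau).
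\end{equation}
We have $\varphi(z+\tau)=\varphi(z)$ and $\varphi(z+1)=e^{2\pi i\alpha}\varphi(z)$. The even function $\Phi(z)=\varphi(z)+\varphi(-z)$ is regular at $0$, and it has a simple pole at $1$ because $\sin(2\pi\alpha)\neq0$.

\begin{lemma}\label{lem:Phi}
With $x_*=1/(2+\omega)$, we have $x=x_*\big(1-\Phi(z)/\Phi(0)\big)$. In particular, $x$ is meromorphic on $\C\times\HH$.
\end{lemma}

\begin{proof}
Take $q$ small and generic. For a suitable constant $c$, the function $f=x-x_*-c\Phi$ is holomorphic on $|q|\leq|\zeta|\leq|q|^{-1}$. It satisfies $f(q\zeta)+\omega f(\zeta)+f(\zeta/q)=0$. Since $d_k\neq0$ for $k\geq 0$, all its Laurent coefficients vanish. The value of $c$ follows from $x(0;\tau)=0$.
\end{proof}

Put $c_\pm=1\pm2\alpha$. Rearranging \eqref{eq:kron}, we find, for $|\im z|<\im\tau$,
\begin{multline}\label{eq:cusp}
\Phi(z)=\frac{\sin(c_-\pi z)+X\sin(c_+\pi z)}{(1-X)\sin(\pi z)}\\
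+\sum_{n\geq1}p^n\left(\frac{X(UZ^n+U^{-1}Z^{-n})}{1-Xp^n}-\frac{UZ^{-n}+U^{-1}Z^n}{X-p^n}\right).
\end{multline}

\section{Preliminary results on differential algebraicity}\label{sec3}

A germ of analytic function is differentially algebraic if and only if its derivatives generate a field of finite transcendence degree over $\C$. It then satisfies an equation with \emph{constant} coefficients, and so do all its analytic continuations. Differentially algebraic functions form a field that contains the elementary functions. It is stable under derivation, integration, composition and inversion; see \cite[Section 6]{BBMR} and \cite[Section 3]{Dreyfus}. We use these closure properties freely.

The function $\theta$ satisfies the heat equation, as well as an algebraic differential equation in $z$ with constant coefficients, inherited from the Weierstrass function. So its partial derivatives in $z$ and $\tau$ generate a ring of finite transcendence degree.

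\begin{lemma}[Poles and principal parts]\label{lem:poles}
Let $z(\tau)$ be a holomorphic germ which is a zero or a pole of $x(\cdot\,;\tau)$ for all $\tau$. Then $z(\tau)$ is differentially algebraic, and so are the Laurent coefficients of $x$ at $z(\tau)$.
\end{lemma}

\begin{proof}
Let $\cT$ be the algebra generated by $z$, by $U^{\pm1}$, and by all partial derivatives of $\theta(z)$, $\theta(z\pm\alpha\tau)$, $\theta'(0)$, $\theta(\alpha\tau)$ and $\theta'(\alpha\tau)$. It consists of holomorphic functions on $\C\times\HH$, it is stable under $\partial_z$ and $\partial_\tau$, and it has finite transcendence degree. By Lemma~\ref{lem:Phi}, $x$ is a quotient of two elements of $\cT$.

So some nonzero $f\in\cT$ vanishes on the graph of $z(\tau)$. Replacing $f$ by a derivative, we may assume that $\partial_zf$ does not vanish identically there. The restrictions to the graph of the elements of $\cT$ generate a field of finite transcendence degree. This field contains $z'(\tau)=-\partial_\tau f/\partial_zf$, and is therefore stable under $d/d\tau$. It contains $z(\tau)$ and the Laurent coefficients of $x$.
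\end{proof}

\begin{corollary}\label{cor:t}
The functions $B$, $S$, $t$ of $\tau$ and the series $Q_1(t)$ are differentially algebraic.
\end{corollary}

\begin{proof}
By \eqref{eq:y}, $B$ is the residue of $x$ at $z=-1$, up to an elementary factor. The definitions of $B$ and $t$, and Proposition~\ref{prop:R}, give the rest.
\end{proof}

Say that a path $\gamma$ from $0$ to $\tau/2$ is \emph{admissible} for $\tau$ if $x/z^2$ is holomorphic and nonzero near $\gamma\times\{\tau\}$. Neither $\{z=0\}$ nor $\{z=\tau/2\}$ lies in the divisor of $x/z^2$, by \eqref{eq:uY}. Hence admissible paths exist for all $\tau$ outside a discrete set $\Sigma\subset\HH$. Letting the endpoint move with $\tau$, each of them defines a holomorphic germ
\[
K_\gamma(\tau)=\int_\gamma\frac{\partial_\tau x}{x}\,dz .
\]

\begin{proposition}\label{prop:K}
The following statements are equivalent.
\begin{itemize}
\item The series $R$ is differentially algebraic.
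\item The function $L$ is differentially algebraic in $\tau$.
\item Every germ $K_\gamma$, at every point of $\HH\setminus\Sigma$, is differentially algebraic.
\end{itemize}
\end{proposition}

\begin{proof}
The first two statements are equivalent by Proposition~\ref{prop:R} and Corollary~\ref{cor:t}. For small $\tau\in i\R_{>0}$, the segment $\gamma=[0,\tau/2]$ is admissible and corresponds to half of the unit circle. So $\tau L=2\int_\gamma\log x\,dz$, and
\[
\frac{d}{d\tau}(\tau L)=\log x(\tau/2;\tau)+2K_\gamma .
\]
Thus $L$ is differentially algebraic if and only if this particular germ is.

Two admissible paths for the same $\tau$ give germs that differ by finitely many residues of $\partial_\tau x/x$. Near a generic point, each residue is an integer multiple of $z'(\tau)$, where $z(\tau)$ is a zero or a pole of $x$. It is differentially algebraic by Lemma~\ref{lem:poles}. Hence the differential algebraicity of $K_\gamma$ does not depend on $\gamma$. It is then locally constant on $\HH\setminus\Sigma$, which is connected.
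\end{proof}

We next record the effect of a pinch.

\begin{lemma}\label{lem:pinch}
Let $\DD$ be a closed disc and $\Delta$ an open disc. Let $f(\xi,\sigma)$ be holomorphic near $\DD\times\Delta$, with exactly two zeros $\xi^\pm(\sigma)$ in $\DD$ and none on its boundary. Let $\gamma$ be a simple arc across $\DD$ that separates the two zeros when $\sigma=\sigma_*$. Then, near $\sigma_*$,
\[
\int_\gamma\frac{\partial_\sigma f}{f}\,d\xi=f_0+\big(\sqrt\delta\,\big)',\qquad\delta=-\pi^2(\xi^+-\xi^-)^2,
\]
for a suitable square root. Both $f_0$ and $\delta$ are holomorphic on $\Delta$.
\end{lemma}

\begin{proof}
Push $\gamma$ onto each of the two boundary arcs, and let $f_0$ be the average of the two resulting integrals. The residues that are crossed are $-d\xi^\pm/d\sigma$, with opposite orientations.
\end{proof}

The following result is our criterion for differential transcendence.

\begin{theorem}\label{thm:roots}
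Let $P$ be a nonzero differential polynomial with constant coefficients, of order $r$ and total degree $d\geq1$, and let $n=d(r+1)$. Let $f,\delta_1,\dots,\delta_n$ be holomorphic on a simply connected domain $\cU$. Assume that each $\delta_j$ has a single zero in $\cU$, and that these zeros are simple and pairwise distinct. Then $P$ does not annihilate $f+\sum_j(\sqrt{\delta_j})'$.
\end{theorem}

\begin{proof}
Assume that it does, and put $g_j=(\sqrt{\delta_j})'$. Continuation around the zero of $\delta_j$ changes the sign of $g_j$, and fixes $f$ and the other $g_i$. So the $g_j$ are linearly independent over $\C$, and $P$ annihilates $f+\sum_j\epsilon_jg_j$ for all signs $\epsilon_j$.

Write $Jg=(g,g',\dots,g^{(r)})$, and let $\Pi\neq0$ be the symmetric $d$-linear form on $\C^{r+1}$ associated with the part of degree $d$ of $P$. Take distinct indices $j_1,\dots,j_d$. Multiply the equation $P(f+\sum_j\epsilon_jg_j)=0$ by $\epsilon_{j_1}\cdots\epsilon_{j_d}$ and sum over these $d$ signs. Only one monomial survives, and we get
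\[
\Pi(Jg_{j_1},\dots,Jg_{j_d})=0 .
\]
Now split the $g_j$ into $d$ groups of $r+1$ functions. At a point where the $d$ Wronskians are nonzero, the vectors $Jg_j$ of each group form a basis of $\C^{r+1}$. Hence $\Pi=0$, a contradiction.
\end{proof}

\section{Differential transcendence of the generating function}\label{sec4}

Theorem~\ref{thm2} is the union of Propositions~\ref{prop:fin}, \ref{prop:real} and~\ref{prop:cplx} below. We deduce Theorem~\ref{thm1} from it in Section~\ref{sec44}.

\subsection{Finite order case}\label{sec41}

\begin{proposition}\label{prop:fin}
If $\alpha\in\Q$, then $R$ is differentially algebraic.
\end{proposition}

\begin{proof}
Let $m$ be the order of the multiplier. By Lemma~\ref{lem:Phi}, $x$ is invariant under $\zeta\mapsto q^m\zeta$, so it is an elliptic function. Take $q$ small and $r$ slightly larger than $1$. Let $\zeta_1,\dots,\zeta_n$ be the zeros and $\pi_1,\dots,\pi_n$ the poles of $x$ in $|q|^mr<|\zeta|<r$, listed with multiplicity. They are holomorphic in $q$ on some open set, and differentially algebraic by Lemma~\ref{lem:poles}. Consider the theta function
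\[
\vartheta(\zeta)=\prod_{k\geq0}(1-q^{mk}\zeta)(1-q^{m(k+1)}/\zeta)(1-q^{m(k+1)}),
\]
and let $\Pi(\zeta)=\prod_j\vartheta(\zeta_j/\zeta)/\vartheta(\pi_j/\zeta)$.

The quotient $x/\Pi$ has no zero or pole on $\C^*$, and $\zeta\mapsto q^m\zeta$ multiplies it by a constant. It is therefore a monomial in $\zeta$. On $|\zeta|=r$, the function $\Pi$ has a logarithm of mean value $0$. By \eqref{eq:uY}, $-x/\zeta$ has a logarithm of mean value $L$ there. Hence $x=-e^L\zeta\,\Pi$. Evaluating at $\zeta=-1$ gives $e^L=x(\tau/2;\tau)/\Pi(-1)$, which is differentially algebraic. We conclude with Proposition~\ref{prop:K}.
\end{proof}

\subsection{Infinite order case, with $\alpha$ real}\label{sec42}

\begin{proposition}\label{prop:real}
If $\alpha\in\R\setminus\Q$, then $R$ is differentially transcendental.
\end{proposition}

\begin{proof}
We may take $0<\alpha<1/2$. Assume that $R$ is differentially algebraic. For $\tau=i\rho$ with $\rho>0$, we have $0<q<1$, $d_k>0$ and $B>0$. So \eqref{eq:x} shows that
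\begin{equation}\label{eq:pos}
\text{$x/z^2$ is finite and nonzero on $[0,i\rho/2]$, for all $\rho>0$.}
\end{equation}
Since $\Phi=\Phi(0)(1-x/x_*)$, it follows that $\Phi(0)\neq0$ at these $\tau$. Moreover, $\Phi(0)$ is real by \eqref{eq:kron}.

\step{Step 1: One equation for long contours.}

Let $\gamma_\tau$ go vertically from $0$ to $i\im\tau/2$, and then horizontally to $\tau/2$. By \eqref{eq:cusp}, as $\im\tau\to\infty$,
\[
\frac x{x_*}=1-\frac{\sin(c_-\pi z)}{c_-\sin(\pi z)}+o(1),
\]
uniformly in $\re\tau$, on $\gamma_\tau$ and near $z=0$. Here $0<c_-<1$. So the main term has an exact double zero at $0$, is positive on $i\R_{>0}$, and tends to $1$ as $\im z\to\infty$. Hence $\gamma_\tau$ is admissible on a half-plane $\im\tau\geq\rho_1$, on which $K=K_{\gamma_\tau}$ is a single holomorphic function. By Proposition~\ref{prop:K}, it satisfies an equation with constant coefficients. Consequently, one differential polynomial $P\neq0$ annihilates all the functions $\rho\mapsto K(2N+i\rho)$, for $N\geq1$. Let $n$ be the integer attached to $P$ by Theorem~\ref{thm:roots}.

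\step{Step 2: Study of the horizontal side.}

Let $\tau=2N+i\rho$ with $N$ an integer, and let $\eta=e^{2\pi i\alpha N}$. By \eqref{eq:kron}, $x$ depends on $N$ only through $\eta$. This dependence is holomorphic near $\eta=1$, and $\eta=1$ gives back $x(z;i\rho)$. On the horizontal side, that is for $0\leq s\leq N$, we have $x(\tau/2-s;\tau)=x_*\,\Xi(s,\alpha s)$, where
\[
\Xi(s,\beta)=1-\frac2{\Phi(0)}\sum_{k\in\Z}C_k\cos\big(2\pi(\beta+ks)\big),\qquad C_k=\frac{\eta e^{-\pi(\alpha+k)\rho}}{1-\eta^2e^{-2\pi(\alpha+k)\rho}}.
\]
The function $\Xi$ is $\Z^2$-periodic and even in $(s,\beta)$.

In the rest of this step, $\eta=1$ and $\rho>0$. The $C_k$ are then real. With $C(s)=\sum_kC_ke^{2\pi iks}$, we have
\[
\Xi=1-\frac{2\re\big(e^{2\pi i\beta}C(s)\big)}{\Phi(0)}\qquad\text{on }\R^2/\Z^2 .
\]
The minimum $\mu(\rho)$ of $\Xi$ on this torus is continuous in $\rho$, and tends to $1$ as $\rho\to\infty$.

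We claim that $\mu(\rho)<0$ for small $\rho$. As $q\to0$, the values of $x$ at $\zeta=-q^{\pm1/2}$ tend to $0$. By \eqref{eq:rec}, for each $k$ its value at $\zeta=-q^{-k-1/2}$ tends to
\[
x_*\left(1-\frac{\cos(2\pi\alpha(k+1/2))}{\cos(\pi\alpha)}\right).
\]
This is negative for some $k$, since $\alpha$ is irrational. The point in question is $z=\tau/2+k+1/2$, so the claim follows. Let $\rho_c$ be the largest zero of $\mu$. We may assume that $\rho_1>\rho_c$.

For real $s$ and $z=i\rho/2+s$, we have $|C(s)|^2=\varphi(z)\varphi(-z)$. This is an even elliptic function of order two, that is, a nonconstant affine function of $\wp$. So $|C|$ attains its maximum on $\R/\Z$ at a single point $s_0\in\{0,1/2\}$, and this maximum is nondegenerate. Since $C(s_0)$ is real, we conclude that at $\rho=\rho_c$ the function $\Xi$ vanishes at a single point $(s_0,\beta_0)\in\{0,1/2\}^2$ of the torus, with a positive definite Hessian. By \eqref{eq:pos}, $(s_0,\beta_0)\neq(0,0)$.

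\step{Step 3: Study of the pinches.}

Consider the function $\xi\mapsto\Xi(s_0+\xi,\beta_0+e+\alpha\xi)$, with parameters $(e,\rho,\eta)$. It has an exact double zero at $\xi=0$ when $(e,\rho,\eta)=(0,\rho_c,1)$. So we may choose a small disc $\DD$ centred at $0$, a number $\varepsilon>0$, a disc $\Delta$ centred at $\rho_c$ and a neighbourhood $V$ of $1$, such that it has exactly two zeros $\xi^\pm$ in $\DD$, and none on the boundary, for $|e|\leq\varepsilon$, $\rho\in\Delta$ and $\eta\in V$.

The function is invariant under $(\xi,e)\mapsto(-\xi,-e)$. Hence $(\xi^+-\xi^-)^2$ is holomorphic in $(e^2,\rho,\eta)$. At $(\rho,\eta)=(\rho_c,1)$ it has a simple zero in $e^2$, because the Hessian is definite. After shrinking the neighbourhoods, we thus have
\begin{equation}\label{eq:disc}
(\xi^+-\xi^-)^2=\big(e^2-\psi(\rho,\eta)\big)\times\text{unit},\qquad\psi(\rho_c,1)=0 .
\end{equation}
For real $e$, real $\rho>\rho_c$ and $\eta=1$, the zeros $\xi^\pm$ are nonreal and conjugate, because $\Xi>0$ on the torus. In particular, $\psi(\cdot,1)$ is not constant.

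For $s_j=s_0+j>0$ with $j\in\Z$, let $e_j\in(-1/2,1/2]$ be congruent to $\alpha s_j-\beta_0$ modulo $1$. The $e_j$ accumulate at $0$. Their squares are pairwise distinct, because $\alpha$ is irrational and $2s_0,2\beta_0\in\Z$. Let $\mathcal J$ be the set of $j$ with $0<s_j<N$ and $|e_j|\leq\varepsilon$. For $s\in[0,N]$ outside the discs $s_j+\DD$, $j\in\mathcal J$, the point $(s,\alpha s)$ stays in a fixed compact subset of the torus that avoids $(s_0,\beta_0)$. This includes the two ends of the segment, as $(s_0,\beta_0)\neq(0,0)$ and $\eta$ is close to $1$. We shrink $\Delta$ and $V$ so that $\Xi$ does not vanish on this compact set and so that, by \eqref{eq:pos}, $x/z^2$ does not vanish on $[0,i\rho/2]$.

Choose $n$ indices $j$ with $e_j\neq0$ so small that $|e_j|\leq\varepsilon$ and that $\psi(\cdot,1)=e_j^2$ has a simple root in $\Delta$. Choose a real $\rho_*>\rho_c$ in $\Delta$. Finally, choose $N$ large with $\eta$ close to $1$. Then these $n$ indices lie in $\mathcal J$, and the simple roots persist for $\psi(\cdot,\eta)$. The path $\gamma_\tau$ is admissible for $\rho_*\leq\rho\leq\rho_1$, by \eqref{eq:pos} and the definition of $\rho_c$. At $\rho=\rho_*$, it separates the two zeros in each disc $s_j+\DD$, $j\in\mathcal J$.

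We now continue $K(2N+i\rho)$ down to $\rho_*$, and apply Lemma~\ref{lem:pinch} in each of these discs. Taking the derivative at fixed $s$ instead of fixed $z$ only adds logarithms of the values of $x$ at the two ends of the horizontal side, and these are holomorphic on $\Delta$. We obtain
\[
K(2N+i\rho)=f(\rho)+\sum_{j\in\mathcal J}\big(\sqrt{\delta_j}\,\big)',
\]
where $f$ is holomorphic on $\Delta$, and $\delta_j$ is a unit times $e_j^2-\psi(\rho,\eta)$. Distinct $\delta_j$ have no common zero. Let $\cU\subset\Delta$ be a thin simply connected neighbourhood of an arc that joins $\rho_*$ to the $n$ chosen roots and avoids all other zeros of the $\delta_j$. The terms with other indices are holomorphic on $\cU$. This contradicts Theorem~\ref{thm:roots}.
\end{proof}

\subsection{Infinite order case, with $\alpha$ not real}\label{sec43}

\begin{proposition}\label{prop:cplx}
If $\alpha\notin\R$, then $R$ is differentially transcendental.
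\end{proposition}

\begin{proof}
Assume that $R$ is differentially algebraic. We may take $\im\alpha<0$, so that $\nu=1/\alpha$ lies in $\HH$. We use the variable $\xi=\alpha z$. Then $U=e^{2\pi i\xi}$ is $1$-periodic, while $Z=e^{2\pi i\nu\xi}$ decays exponentially as $\re\xi\to+\infty$ in any horizontal strip. Put
\[
f_\pm=c_\pm-\frac{\sin(c_\pm\pi z)}{\sin(\pi z)},\qquad h=-\frac{f_-}{f_+},\qquad h_0=-\frac{c_--U}{c_+-1/U}.
\]
With $E=(U-1/U)Z/(1-Z)$, we have $f_-=c_--U-E$ and $f_+=c_+-1/U+E$. Therefore
\begin{equation}\label{eq:hh0}
h-h_0=\frac{E\,(2-U-1/U)}{(c_+-1/U)(c_+-1/U+E)} .
\end{equation}
Both $f_\pm$ have an exact double zero at $0$, and $h(0)=\dfrac{(1-\alpha)c_-}{(1+\alpha)c_+}$.

\step{Step 1: Passage to the limit.}

Let $\kappa=\alpha\tau/2$, so that $X=e^{4\pi i\kappa}$. Choose $\xi_1$ such that $|U|$ and $|E|$ are at most $|c_-|/10$ on the half-line $\xi_1+\R_{\geq0}$. Join $0$ to $\xi_1$ by a path that avoids the other zeros and the poles of $f_-$. Extend this path horizontally to $\re\kappa+i\im\xi_1$, and then vertically to $\kappa$.

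Let $\kappa$ range over a half-strip $|\im\kappa-m|<1$, $\re\kappa>m'$. On our path, \eqref{eq:cusp} gives
\[
\frac x{x_*}=\frac{f_-+Xf_++O(|p|^{1/2})}{c_-+c_+X+O(p)},
\]
and $p$ decays exponentially with $\re\kappa$. Take first $m$ large, so that $X$ is small, and then $m'$ large. The path is then admissible. By Proposition~\ref{prop:K}, the corresponding function $K(\kappa)$ is annihilated on the half-strip by some $P\neq0$ with constant coefficients.

Replace $\kappa$ by $\kappa+N$, with $N$ a large integer. This does not change $X$. The error terms may be differentiated by Cauchy's estimates, and we find
\[
K(\kappa+N)=2\pi iX\int_0^{\kappa+N}\Big(\frac1{X-h}-\frac{c_+}{c_-+c_+X}\Big)d\xi+O(e^{-cN})
\]
for some $c>0$. Define
\begin{equation}\label{eq:H}
H(X)=\int_0^{\xi_1}\frac{d\xi}{X-h}+\int_{\xi_1}^{\xi_1+\infty}\Big(\frac1{X-h}-\frac1{X-h_0}\Big)d\xi ,
\end{equation}
which converges by \eqref{eq:hh0}. Since $h_0$ is rational in $U$, there are elementary functions $k_0$ and $k_1$ of $\kappa$ such that, after decreasing $c$,
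\[
K(\kappa+N)=2\pi iXH(X)+k_0+Nk_1+O(e^{-cN}).
\]
The expression $P(2\pi iXH+k_0+Nk_1)$ is a polynomial in $N$ that tends to $0$, so it vanishes identically. Taking $N=0$, we see that $H$ is differentially algebraic.

\step{Step 2: Moving the contour.}

The equation $h_0=X$ reads $U^2-(c_-+c_+X)U+X=0$. For $X\neq0$, its two roots have the same modulus if and only if $(c_-+c_+X)^2/(4X)\in[0,1]$. This rational function of degree two has critical values $0$ and $1-4\alpha^2$, and the latter is not in $[0,1]$. So the preimage of $[0,1]$ is a simple arc, whose ends are $1$ and $X_\infty=(c_-/c_+)^2$. Let $\Omega$ be the complement in $\C^*$ of this arc and of the point $h(0)$. It is connected. Note that $h(0)\neq X_\infty$, because $\alpha\neq0$.

Formula \eqref{eq:H} defines a germ at any $X\in\Omega$, provided that the contour avoids the solutions of $h=X$, and that $|U(\xi_1)|$ lies strictly between the moduli of the two roots. The germ of Step 1 is of this kind. Two choices of contour give germs that differ by an elementary function and by finitely many residues, since $h=X$ has finitely many solutions between two such half-lines. Each residue is, up to sign, the derivative of a local inverse of the elementary function $h$, so it is differentially algebraic. As in Proposition~\ref{prop:K}, it follows that all these germs are differentially algebraic.

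\step{Step 3: Study of the pinches.}

Choose $\xi_\infty$ with $U(\xi_\infty)=c_-/c_+$, a number different from $\pm1$. The solutions of $h_0=X_\infty$ are the points of $\xi_\infty+\Z$, and they are nondegenerate critical points of $h_0$. Fix a small disc $\DD$ centred at $\xi_\infty$. By \eqref{eq:hh0}, for $j\geq j_0$ the function $h$ has a single critical point in $\DD+j$, which is nondegenerate. Its critical value is
\[
X_j=X_\infty+e^{2\pi i\nu j}\big(C+o(1)\big),\qquad C\neq0 .
\]
So the $X_j$ tend to $X_\infty$, and, increasing $j_0$, they are distinct from each other and from $X_\infty$.

Take a contour that goes from $0$ to the left end of $\DD+j_0$ while avoiding the solutions of $h=X_\infty$, and then follows the horizontal line through $\xi_\infty$. Let $\Delta$ be a small disc centred at $X_\infty$, and let $j_0$ be large. For $X\in\Delta$, the equation $h=X$ has exactly two solutions in each $\DD+j$, and none on the boundaries of these discs or on the rest of the contour.

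Near $X_\infty$, the two solutions of $h_0=X$ in $\DD$ are $\xi_\infty\pm C'\sqrt{X-X_\infty}+O(X-X_\infty)$, with $C'\neq0$. So we may pick $X_*\in\Delta\cap\Omega$, distinct from all $X_j$, at which the line separates them. It then separates the two solutions of $h=X_*$ in $\DD+j$ for all large $j$. We modify the contour in the finitely many remaining discs so that it does so for all $j\geq j_0$. By Lemma~\ref{lem:pinch}, the resulting germ at $X_*$ is
\[
H=f+\sum_{j\geq j_0}\Big(\big(\sqrt{\delta_j}\,\big)'-\big(\sqrt{\delta_\infty}\,\big)'\Big).
\]
Here $f$ is holomorphic on $\Delta$. Each $\delta_j$, including $\delta_\infty$, is a unit times $X-X_j$, and $\delta_j\to\delta_\infty$ exponentially fast.

By Step 2, this germ satisfies an equation with constant coefficients. Let $n$ be the integer attached to it by Theorem~\ref{thm:roots}. Let $\cU\subset\Delta$ be a thin simply connected neighbourhood of an arc that joins $X_*$ to $n$ of the points $X_j$ and avoids $X_\infty$ and all the other $X_j$. Apart from the $n$ corresponding terms $(\sqrt{\delta_j})'$, all terms continue holomorphically to $\cU$, and their sum converges locally uniformly. This contradicts Theorem~\ref{thm:roots}.
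\end{proof}

\subsection{The trivariate series}\label{sec44}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $\omega\notin2\cos(\pi\Q)$, and let $v$ be an indeterminate. Assume that $Q$ is annihilated by a nonzero differential polynomial $P$ with coefficients in $\C[t,v]$. Let $\mathcal K$ be the field generated over $\C(t)$ by the derivatives of $Q_1$. It has finite transcendence degree by Corollary~\ref{cor:t}. Write $Q=Q_1+(v-1)W$, so that $W=R$ at $v=1$. The substitution turns $P$ into a nonzero differential polynomial in $W$ with coefficients in $\mathcal K[v]$. Divide it by the largest possible power of $v-1$, and set $v=1$. We obtain a nontrivial equation for $R$ over $\mathcal K$. Thus $R$ is differentially algebraic, which contradicts Theorem~\ref{thm2}.

Now let $v$ be a number transcendental over $\Q(\omega)$. A differential equation is a linear relation between monomials in $t$ and in the derivatives of $Q$. If such a relation holds over $\C$, then one holds over $\Q(\omega,v)$, and it remains valid when $v$ is an indeterminate. So we are reduced to the previous case.

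Finally, suppose that the trivariate series satisfies an equation with coefficients in $\C[t,\omega,v]$. Dividing by the largest possible power of $\omega-3$ and setting $\omega=3$, we are again reduced to the first case.
\end{proof}

\end{document}
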